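\documentclass[aps,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Exact mobility rings in nonseparable non-Hermitian quasiperiodic lattices of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact mobility rings (MRs) of quasiperiodically decorated Lieb lattices rest on separability: the effective model is a sum of independent Aubry-Andr\'e-Harper chains. Here we remove this restriction. We introduce a family of decorated lattices that reproduces the Lieb problem as a special case and has nonseparable members in every dimension $d\ge2$. The simplest is a triangular lattice with one-way links and a three-wave potential. For Diophantine frequency and every potential strength $V$, we prove that the MR is $|a_\kappa(E)V|=1$, where $a_\kappa$ is a Chebyshev polynomial. Inside the ring there is no normalizable state, except at the zeros of $a_\kappa$. Outside it, for almost every phase, every subexponential stationary state is a limit of localized eigenstates of the same energy, with Lyapunov exponent exactly $\ln|a_\kappa(E)V|$. The proof turns a Baxter $Q$ operator into compact conserved quantities. We also prove that the localized states of the undecorated lattice are complete. In the decorated triangular lattice at large $V$, Bloch waves and localized states coexist, and each kind occupies a positive area of the energy plane.
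\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Quasiperiodic chains are among the few systems in which the onset of Anderson localization~\cite{anderson} can be located exactly. The Aubry-Andr\'e-Harper (AAH) chain localizes at its self-dual point~\cite{aa}. This was proved for almost all frequencies and phases in Ref.~\cite{jit}, and the dependence on their arithmetic has recently been determined~\cite{jl}. Inserting unmodulated sites makes the coupling depend on energy and turns the transition into an exact mobility edge~\cite{mosaic}.

Much less is known in higher dimensions. Exact mobility edges have been derived for decorated Lieb lattices~\cite{lieb,jiang} and studied in photonic lattices~\cite{wu}. The most general construction we know of allows a wide class of links in any dimension, but it requires a separable potential on a hypercubic lattice~\cite{zhang}. Other solvable models have a potential that depends on a single linear combination of the coordinates, so that the dual model is one-dimensional~\cite{sarnak,xu,wyz}. Without such a reduction, localization has been proved at large coupling~\cite{bgs}, while numerics at intermediate coupling find mixed spectra~\cite{szabo}.

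In a non-Hermitian system the mobility edge becomes a closed curve in the complex energy plane, the mobility ring (MR)~\cite{ring}. The closest work to ours is that of Tao \emph{et al.}~\cite{tao}. They decimated a two-dimensional Lieb lattice with a complex potential to a separable AAH model, read off the MR $|a_\kappa(E)V|=1$ from self-duality, and checked it numerically.

In this work we obtain exact MRs without a reduction to independent chains. We prove localization at all couplings beyond the self-dual point, with the exact decay rate, and exclude it at all couplings below that point. The lattices are nonseparable and can have any dimension. The Lieb lattice of Ref.~\cite{tao}, with the frequency and phases used there, is covered as a special case.

Integrability takes the place of separability. Our effective Hamiltonian has the algebraic form of Baxter's clock chain~\cite{baxter} and of the $q$-boson chain~\cite{sw}, taken at an irrational angle on the circle $|q|=1$. The commuting kernel we start from is a variant of the known $Q$ operators of these systems~\cite{bc,korff,dp}, and links between the Harper equation and integrable chains are also known~\cite{wz,hkt,marra}. The new step is to combine such kernels into compact operators that commute with the Hamiltonian and tend to the identity.

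Section~\ref{sec:2} defines the lattices. Section~\ref{sec:3} maps them onto an effective model and proves the MR equation. Section~\ref{sec:4} constructs the eigenstates on both sides of the ring, and Sec.~\ref{sec:5} concludes. All results are analytical and concern the infinite lattice.

\section{The model Hamiltonian}\label{sec:2}

The basic example is the triangular lattice with vertices $(x_1,x_2)\in\mathbb Z^2$ and directed links along $(-1,1)$, $(0,-1)$ and $(1,0)$. Its vertex potential is
\begin{align}
V_x=Ve^{i\theta}\big[&e^{i(2\pi\alpha x_1+\phi_1)}+e^{i(2\pi\alpha x_2+\phi_2)}\nonumber\\
&+e^{-i(2\pi\alpha(x_1+x_2)+\phi_1+\phi_2)}\big],\label{eq:tri}
\end{align}
with $V>0$ and $\theta$ real.

For the general case, fix a permutation $j\mapsto j^+$ of $\{1,\dots,L\}$ without fixed points, with inverse $j\mapsto j^-$. The vertices form the lattice $\Lambda$ of all $x\in\mathbb Z^L$ whose coordinates sum to zero on each cycle. Its dimension $d$ is $L$ minus the number of cycles. The link vectors are $\delta_j=e_{j^+}-e_j$, where $e_j$ are the unit vectors. The potential is
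\begin{equation}
V_x=Ve^{i\theta}\sum_{j=1}^Le^{i\phi_j}q^{x_j},\qquad q=e^{2\pi i\alpha}.
\end{equation}
The phase $\phi$ lies in the $d$-torus $\T$ of angles that sum to zero modulo $2\pi$ on each cycle.

The link from $x$ to $x+\delta_j$ carries $\kappa-1$ sites with amplitudes $\chi_{x,j,r}$, $1\le r<\kappa$. With $\psi(x)$ the vertex amplitude, the equation $H\Psi=E\Psi$ reads
\begin{align}
E\psi(x)&=V_x\psi(x)+\sum_j\big(\chi_{x,j,1}+b\,\chi_{x-\delta_j,j,\kappa-1}\big),\nonumber\\
E\chi_{x,j,r}&=\chi_{x,j,r-1}+\chi_{x,j,r+1},\label{eq:H}
\end{align}
where $\chi_{x,j,0}=0$ and $\chi_{x,j,\kappa}=\psi(x+\delta_j)$. The first bond of each link is thus one-way. For $\kappa\ge2$ the last bond has an arbitrary backward amplitude $b$.

The cycle $(123)$ gives Eq.~(\ref{eq:tri}), the cycle $(1234)$ gives the face-centered cubic lattice, and $(12)(34)$ gives the square lattice with two cosines. If some cycle has length at least three, the links point along more than $d$ nonparallel directions. No choice of lattice basis then splits the problem into chains.

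We call $\phi$ \emph{nonresonant} if there are $c,\tau>0$ such that
\begin{equation}\label{eq:NR}
|1-e^{i(\phi_l-\phi_j)}q^r|\ge c|r|^{-\tau}
\end{equation}
for all $j,l$ and all integers $r\ne0$. The case $l=j$ says that $\alpha$ is Diophantine, which we assume throughout. Almost every $\phi$ is then nonresonant by the Borel-Cantelli lemma, and so is $\phi=0$.

Every vertex can be written as $x=n\cdot\delta=\sum_jn_j\delta_j$, that is, $x_j=n_{j^-}-n_j$. The integer \emph{heights} $n_j$ are unique up to a constant on each cycle. Let $\bar n_j$ be the largest height on the cycle of $j$. The least number of directed links leading from $x$ to the origin is
\begin{equation}
\rho(x)=\sum_j(\bar n_j-n_j).
\end{equation}
It satisfies $|x|/2\le\rho(x)\le L|x|$, where $|x|=\sum_j|x_j|$. We call $\psi$ \emph{subexponential} if $|\psi(x)|\le C_\epsilon e^{\epsilon|x|}$ for every $\epsilon>0$. This class includes all normalizable states and all bounded waves.

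\section{Mapping to a nonseparable AAH model}\label{sec:3}

\subsection{Decimation and duality}

We eliminate the link sites as in Refs.~\cite{lieb,tao}. Let $a_0=0$, $a_1=1$ and $a_{r+1}=Ea_r-a_{r-1}$. We exclude the $\kappa-1$ simple zeros of $a_\kappa(E)$, where states confined to the links can occur. At all other energies $\chi_{x,j,r}=a_r\psi(x+\delta_j)/a_\kappa$, and Eq.~(\ref{eq:H}) is equivalent to $h\psi=z\psi$. Here $h=h[t,w]$ is
\begin{equation}\label{eq:h}
(h\psi)(x)=\sum_j\big[t_j\psi(x+\delta_j)+w_jq^{x_j}\psi(x)\big],
\end{equation}
with $t_j=1$, $w_j=\lambda e^{i\phi_j}$ and
\begin{equation}\label{eq:lz}
\lambda=a_\kappa Ve^{i\theta},\qquad z=Ea_\kappa-bL\,a_{\kappa-1}.
\end{equation}
For $(12)(34)$ and $b=1$ this is exactly the vertex equation of the reciprocal Lieb lattice of Ref.~\cite{tao}, with $\alpha$ the common frequency per unit cell. Theorem~\ref{thm:1} below therefore applies to that lattice as well.

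We will also need general $t$ and $w$. For $k\in\T$, the plane wave $p_k(x)=e^{ik\cdot n}$ obeys
\begin{equation}\label{eq:plane}
hp_k=\sum_j\big[t_je^{ik_j}p_k+w_{j^+}p_{k-2\pi\alpha\delta_j}\big].
\end{equation}
Suppose that $\psi=\int\hat\psi(k)p_k\,dk$ is a normalizable eigenstate. Then, for almost every $k$, the function $x\mapsto\hat\psi(k+2\pi\alpha x)$ solves the eigenvalue equation of the dual operator
\begin{equation}\label{eq:dual}
\tilde h_k=h[\tilde t,\tilde w],\qquad\tilde t_j=w_{j^+},\quad\tilde w_j=t_je^{ik_j},
\end{equation}
with the same $z$. The model is thus self-dual at $|\lambda|=1$. Self-duality alone does not exclude a mixture of localized and extended states on either side, so more is needed.

\subsection{Conserved operators}

For $\nu\in\mathbb Z_{\ge0}^L$ and $(q)_m=\prod_{r=1}^m(1-q^r)$, define
\begin{align}
(Q_u\psi)(x)&=\sum_\nu Q_u(x,\nu)\,\psi(x+\nu\cdot\delta),\nonumber\\
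Q_u(x,\nu)&=\prod_l\frac{(ut_l)^{\nu_l}}{(q)_{\nu_l}}\,f_l(x_l-\nu_l).\label{eq:Q}
\end{align}
The functions $f_l$ depend on an integer $M\ge0$ and are fixed by
\begin{equation}\label{eq:f}
f_l(m+1)=(1-uw_lq^m)f_l(m),\qquad f_l(-M)=1.
\end{equation}
Put $y_l=w_lq^{x_l-\nu_l}$ and $Q=Q_u(x,\nu)$. Equations~(\ref{eq:Q}) and (\ref{eq:f}) give
\begin{align*}
t_lQ_u(x+\delta_l,\nu-e_l)&=(1-q^{\nu_l})(u^{-1}-y_{l^+})\,Q,\\
t_lQ_u(x,\nu-e_l)&=(1-q^{\nu_l})(u^{-1}-y_l)\,Q,
\end{align*}
where both sides are zero if $\nu_l=0$. The potential equals $\sum_ly_lq^{\nu_l}$ at $x$ and $\sum_ly_lq^{\nu_{l^-}}$ at $x+\nu\cdot\delta$. Hence the kernels of $hQ_u$ and $Q_uh$ are both equal to
\begin{equation}\label{eq:comm}
Q\sum_l\Big[\frac{1-q^{\nu_l}}{u}+y_l\big(q^{\nu_l}+q^{\nu_{l^-}}-1\big)\Big].
\end{equation}

At special values of $u$, one of the $f_l$ vanishes on a half line. This is the source of localization. Call the index $j$ \emph{dominant with rate} $\gamma>0$ if, for all $l$ and all $r\ne0$,
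\begin{gather}
|w_l|\le|w_j|,\qquad|t_l|\le e^{-\gamma}|w_j|,\nonumber\\
|1-q^rw_l/w_j|\ge c|r|^{-\tau}.\label{eq:dom}
\end{gather}
For such $j$, set $u_s=q^{-s}/w_j$ and
\begin{equation}\label{eq:Pi}
\Pi_j=\sum_{s=0}^{LM}c_sQ_{u_s},\qquad c_s=\prod_{\substack{0\le r\le LM\\ r\ne s}}\frac1{1-q^{r-s}}.
\end{equation}
Solving Eq.~(\ref{eq:f}) for $m<-M$ requires division only by factors $1-q^rw_l/w_j$ with $r<0$, so the kernel of $\Pi_j$ is well defined. The $c_s$ are the Lagrange weights for evaluation at $u=0$. Interpolation along an orbit of the rotation is also central to Jitomirskaya's one-dimensional proof~\cite{jit}, where it is applied to determinants.

\begin{lemma}\label{lem:1}
The kernel $\Pi_j(x,\nu)$ has the following properties.

(a) If $x_l-\nu_l\ge-M$ for all $l$, it equals $1$ for $\nu=0$ and $0$ otherwise.

(b) If $x_j-\nu_j>LM$, it vanishes.

(c) For every $\epsilon>0$,
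\[
|\Pi_j(x,\nu)|\le C_\epsilon\,e^{\epsilon(M+|x|+|\nu|)-\gamma|\nu|},
\]
where $C_\epsilon$ depends only on $\epsilon,L,\alpha,c,\tau$.

In particular, $\Pi_j$ preserves the subexponential functions and commutes with $h$ on them.
\end{lemma}

\begin{proof}
(a) In this case $Q_u(x,\nu)$ is a polynomial in $u$ of degree at most $|\nu|+\sum_l(x_l-\nu_l+M)=LM$. Interpolation at $LM+1$ nodes returns its value at $u=0$.

(b) At $u=u_s$, Eq.~(\ref{eq:f}) gives $f_j(m)=0$ for all $m>s$.

(c) The factors $(u_st_l)^{\nu_l}$ contribute at most $e^{-\gamma|\nu|}$. Let $R=2+(L+1)M+|x|+|\nu|$. The rest of $c_sQ_{u_s}(x,\nu)$ consists of at most $L$ factors $1-w_l/w_j$ and a bounded number of products
\begin{equation}\label{eq:prod}
\prod_{r\in I}(1-\zeta q^r)^{\pm1},\qquad\zeta=w_l/w_j,
\end{equation}
over integer intervals $I\subset[-R,R]\setminus\{0\}$. It suffices to show that each product has modulus $e^{o(R)}$.

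By Eq.~(\ref{eq:dom}), $\ln|1-\zeta q^r|$ is the value at $\vartheta=2\pi\alpha r$ of the function $\ln\max(|1-\zeta e^{i\vartheta}|,cR^{-\tau})$. This function has variation $O(\ln R)$. Its mean is $O(R^{-\tau})$, because $\ln|1-\zeta e^{i\vartheta}|$ has mean zero for $|\zeta|\le1$ and
\begin{equation}\label{eq:half}
|1-\varrho e^{i\vartheta}|\ge\tfrac12|1-e^{i\vartheta}|\qquad(0\le\varrho\le1).
\end{equation}
Koksma's inequality bounds the difference between a sample average and the mean by the variation times the discrepancy of the sample. For Diophantine $\alpha$, any $N$ consecutive points $r\alpha$ have discrepancy $O(N^{-\eta})$ for some $0<\eta<1$~\cite{kn}. The logarithm of the modulus of Eq.~(\ref{eq:prod}) is therefore $O(R^{1-\eta}\ln R+R^{1-\tau})=o(R)$.

By (c), all sums converge absolutely on subexponential functions, so Eq.~(\ref{eq:comm}) gives the last statement.
\end{proof}

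\subsection{Localization for $|\lambda|>1$}

Let $|\lambda|>1$ and let $\phi$ be nonresonant. Every index is then dominant with rate $\gamma=\ln|\lambda|$. Define
\begin{equation}
K_M=(\Pi_1\Pi_2\cdots\Pi_L)^L,
\end{equation}
which commutes with $h$. The value $(K_M\psi)(x)$ is a sum over paths of $L^2$ successive jumps $\nu$ starting at $x$. Let $A=\sum|\nu|$ be the length of a path. There are polynomially many paths of length $A$. By (c), each has weight at most $C_\epsilon e^{\epsilon(M+|x|+A)-\gamma A}$.

A jump adds $\nu$ to the heights, so heights never decrease. By (b), after a jump belonging to $\Pi_j$ the height $n_j$ is at least the previous value of $n_{j^-}$ minus $LM$. Each factor $\Pi_1\cdots\Pi_L$ therefore carries the largest initial height at least one step further around its cycle, with a loss of at most $LM$. At the end of the path the $j$th height is at least $\bar n_j-L^2M$ for every $j$. Only paths with $A\ge\rho(x)-L^3M$ contribute, and for subexponential $\psi$ we obtain
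\begin{equation}\label{eq:decay}
|(K_M\psi)(x)|\le C_\epsilon\,e^{\epsilon(M+|x|)-\gamma(\rho(x)-L^3M)_+}.
\end{equation}
Here $s_+=\max(s,0)$. The constant is independent of $M$ and is uniform over all $\psi$ with $|\psi|\le1$.

Next, consider a path with $A\le M/2$ that starts or ends at a site with $|x|\le M/2$. All of its jumps satisfy the hypothesis of (a). Such paths therefore reproduce the identity operator exactly. Estimating the longer paths by (c) gives, for $|x|\le M/2$,
\begin{equation}\label{eq:id}
\begin{aligned}
|(K_M\psi)(x)-\psi(x)|&\le Ce^{-\gamma M/3},\\
\big\|(K_M-1)|x\rangle\big\|&\le Ce^{-\gamma M/3}.
\end{aligned}
\end{equation}
Thus $K_M$ turns any subexponential solution of $h\psi=z\psi$ into an exponentially decaying solution with the same $z$, and $K_M\psi\to\psi$ at every site.

\subsection{Lyapunov exponent and mobility ring}

It remains to exclude faster decay, and to exclude normalizable states when $|\lambda|<1$. The first lemma below uses the counting argument of Delyon and Souillard~\cite{ds}. The second combines duality, in the manner of Ref.~\cite{delyon}, with an imaginary gauge transformation~\cite{hn}.

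\begin{lemma}\label{lem:2}
Fix $z$, nonzero hoppings $t_j$, and numbers $\omega_j$. Let $w_j=\omega_je^{ik_j}$. For almost every $k\in\T$, $z$ is not an eigenvalue of $h[t,w]$ on $\ell^2(\Lambda)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projector onto the eigenspace, and let $\mu(k)=\langle0|P|0\rangle$. By translation, $\langle x|P|x\rangle=\mu(k+2\pi\alpha x)$. Only the hop $\delta_1$ increases the coordinate $x_{1^+}$. The equation at $x-\delta_1$ thus expresses $\psi(x)$ through nearby sites where this coordinate is smaller. A solution on the ball $|x|\le R$ is therefore determined by $O(R^{d-1})$ values near its boundary. The compression of $P$ to the ball has rank, and hence trace, $O(R^{d-1})$. Averaging over $k$ and dividing by $R^d$ gives $\int\mu=0$.
\end{proof}

\begin{lemma}\label{lem:3}
Let $\lambda\ne0$, let $\phi$ be arbitrary, and let $g\ge0$ satisfy $g>\ln|\lambda|$. If $h\psi=z\psi$ and $e^{g\rho}\psi\in\ell^2$, then $\psi=0$.
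\end{lemma}

\begin{proof}
Mark one index in each cycle, and let $j_*$ be the marked index in the cycle of $j$. The linear function $\sigma(x)=\sum_j(n_{j_*}-n_j)$ is at most $\rho(x)$. Hence $\psi'=e^{g\sigma}\psi$ is normalizable. It solves $h[t,w]\psi'=z\psi'$ with $t_j=e^{-g\sigma(\delta_j)}$. These hoppings equal $e^g$ for the $d$ unmarked indices and are at most $1$ for the marked ones.

Suppose $\psi\ne0$, and put $\varphi_k(x)=\hat\psi'(k+2\pi\alpha x)$. Since
\[
\int\sum_x(1+|x|)^{-d-1}|\varphi_k(x)|^2\,dk<\infty,
\]
there is a set of nonresonant $k$ of positive measure for which $\varphi_k$ is a nonzero, polynomially bounded solution of $\tilde h_k\varphi_k=z\varphi_k$. By Eqs.~(\ref{eq:dual}) and (\ref{eq:half}), every unmarked index is dominant for $\tilde h_k$, with rate $\gamma'=g-\ln|\lambda|$.

Apply to $\varphi_k$ the product of the corresponding $d$ operators $\Pi_j$. The result $\varphi'$ solves the same equation. It is nonzero for large $M$, by the argument for Eq.~(\ref{eq:id}). By (b), a contributing path has $A\ge x_j-LM$ for each unmarked $j$. With $\sum'$ denoting the sum over these indices,
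\[
|\varphi'(x)|\le C_{\epsilon,M}\exp\Big[\epsilon|x|-\frac{\gamma'}{d}{\sum_j}'(x_j)_+\Big].
\]
The unmarked $x_j$ are coordinates on $\Lambda$, and $s/2-s_+=-|s|/2$. Therefore $\varphi'(x)\exp[(\gamma'/2d)\sum'_jx_j]$ is normalizable. It is an eigenstate, with eigenvalue $z$, of the operator obtained from $\tilde h_k$ by rescaling the hoppings by factors independent of $k$. This contradicts Lemma~\ref{lem:2}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:1}
Let $\alpha$ be Diophantine and $a_\kappa(E)\ne0$. For every lattice of Sec.~\ref{sec:2} and all $V$, $\theta$ and $b$, the curve
\begin{equation}\label{eq:MR}
|a_\kappa(E)V|=1
\end{equation}
is an exact MR in the following sense.

(i) Let $|a_\kappa(E)V|>1$ and let $\phi$ be nonresonant. Every nonzero subexponential solution of $H\Psi=E\Psi$ is a pointwise limit of eigenstates of energy $E$ that obey
\begin{equation}\label{eq:LE}
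\limsup_{|x|\to\infty}\frac{\ln|\psi(x)|}{\rho(x)}=-\ln|a_\kappa(E)V|.
\end{equation}
Unless $E$ is an infinitely degenerate eigenvalue, the solution itself obeys Eq.~(\ref{eq:LE}).

(ii) If $|a_\kappa(E)V|<1$, there is no normalizable eigenstate for any $\phi$.

(iii) If $|a_\kappa(E)V|=1$, there is no exponentially decaying eigenstate for any $\phi$.
\end{theorem}

\begin{proof}
For (i), take the states $K_M\psi$. They converge to $\psi$ by Eq.~(\ref{eq:id}), so they are nonzero for large $M$. Equation~(\ref{eq:decay}) gives the inequality $\le$ in Eq.~(\ref{eq:LE}), and Lemma~\ref{lem:3} forbids a strict inequality. If the eigenspace is finite-dimensional, the span of the $K_M\psi$ is closed under pointwise limits and so contains $\psi$. Parts (ii) and (iii) are Lemma~\ref{lem:3} with $g=0$ and with small $g>0$, respectively.
\end{proof}

\section{Analytical mobility rings and eigenstates}\label{sec:4}

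Theorem~\ref{thm:1} determines which states are allowed at each energy. A non-Hermitian operator on an infinite lattice need not have eigenstates, so their existence requires a separate proof.

We characterize a state by its fractal dimension $\Gamma=-\lim\ln(\mathrm{IPR})/\ln N$. Here $\mathrm{IPR}=\sum|\Psi|^4/(\sum|\Psi|^2)^2$ is evaluated on a ball of $N$ sites. A localized state has $\Gamma=0$. By a \emph{Bloch wave} we mean $\psi(x)=p_k(x)F(2\pi\alpha n)$, with $F\ne0$ periodic and analytic. By equidistribution both sums then grow in proportion to $N$, so $\Gamma=1$.

\subsection{The case $\kappa=1$}

Here $H=h$ and $\lambda=Ve^{i\theta}$, so the transition occurs at $V=1$ for all energies. Since $h$ may have Jordan blocks, completeness refers to \emph{root vectors}, which are solutions of $(h-z)^m\psi=0$ for some $z$ and $m$.

\begin{theorem}\label{thm:2}
(i) Let $|\lambda|=e^\gamma>1$. For almost every $\phi$, the root vectors of $h$ that satisfy $|\psi(x)|\le C_\epsilon e^{-(\gamma-\epsilon)\rho(x)}$ for all $\epsilon>0$ span a dense subspace of $\ell^2(\Lambda)$.

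(ii) Let $0<|\lambda|<1$. For every $\phi$ and almost every $k$, $h$ has Bloch eigenstates of momentum $k$.
\end{theorem}

\begin{proof}
(i) Let $\mathcal L$ be the closed span of these root vectors, let $P$ project orthogonally onto $\mathcal L^\perp$, and let $\mu(\phi)=\langle0|P|0\rangle$. The function $\mu$ is Lebesgue measurable, since the sets $\{\mu<s\}$ are countable unions of projections of Borel sets. As before, $\langle x|P|x\rangle=\mu(\phi+2\pi\alpha x)$. It suffices to show that the mean $\bar\mu$ vanishes. Suppose $\bar\mu>0$, and fix a nonresonant $\phi$ at which the ergodic averages of $\mu$ over balls converge to $\bar\mu$.

\emph{Step 1: $K_M$ is of trace class.} Write $K_M=DX$, where $D$ is diagonal with entries $D_x=e^{-\gamma(\rho(x)-L^3M)_+/2}$. Equation~(\ref{eq:decay}) bounds the absolute row sums of $K_M$. It follows that the Hilbert-Schmidt norm of $X$ is at most $e^{o(M)}$. So $K_M$ is of trace class, and its singular values $s_m$ satisfy
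\begin{equation}\label{eq:sing}
\sum_m\ln(1+s_m)\le\sum_x\ln(1+\|X\|D_x)=o(M^{d+1}).
\end{equation}
Indeed, the $O(M^d)$ sites with $\rho\le(L^3+1)M$ contribute $o(M)$ each, and the remaining sum tends to zero.

\emph{Step 2: a determinant equals one.} The operator $K_M$ maps root vectors to decaying root vectors, so it preserves $\mathcal L$. Each generalized eigenspace of $K_M$ with nonzero eigenvalue is finite-dimensional, invariant under $h$, and contained in the range of $K_M$. It therefore lies in $\mathcal L$.

Let $T$ be the restriction of $PK_M$ to $\mathcal L^\perp$. If $T$ had an eigenvalue $\beta\ne0$, then $K_M^\dagger$ would have an eigenvector in $\mathcal L^\perp$ with eigenvalue $\beta^*$. Such a vector cannot be orthogonal to the generalized eigenspace of $K_M$ at $\beta$. Hence $T$ has no nonzero eigenvalue. By Lidskii's theorem~\cite{simon}, $\det(1-T)$ is the product of $1-\beta$ over the eigenvalues of the trace-class operator $T$. Thus $\det(1-T)=1$.

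\emph{Step 3: the same determinant is small.} Let $B$ be the ball $|x|\le M/2$. The compression of $P$ to $B$ has eigenvalues in $[0,1]$ and trace $(\bar\mu+o(1))|B|$. For large $M$ there is therefore a subspace $\mathcal S\subset\ell^2(B)$, of dimension at least $\bar\mu|B|/3$, on which $\|Pv\|^2\ge\bar\mu\|v\|^2/2$.

Since $K_M$ preserves $\mathcal L$, we have $(1-T)Pv=P(1-K_M)v$. By Eq.~(\ref{eq:id}), $1-T$ has norm at most $e^{-\gamma M/4}$ on $P\mathcal S$ for large $M$. Compress $1-T$ to any finite-dimensional subspace containing $P\mathcal S$. Then $\dim\mathcal S$ of its singular values are at most $e^{-\gamma M/4}$, and the $m$th largest is at most $1+s_m$. Passing to the limit and using Eq.~(\ref{eq:sing}),
\[
\ln|\det(1-T)|\le-\frac{\gamma\bar\mu}{12}M|B|+o(M^{d+1}).
\]
This is negative for large $M$, which contradicts Step 2.

(ii) Multiplication by a plane wave removes the phases of the dual hoppings. It turns $\tilde h_k$ into $h[\lambda,e^{ik}]=\lambda\,h[1,\lambda^{-1}e^{ik}]$. By (i), $\tilde h_k$ has exponentially decaying eigenvectors $\varphi$ for almost every $k$. By Eq.~(\ref{eq:plane}), $\sum_{m\in\Lambda}\varphi(m)p_{k+2\pi\alpha m}$ is an eigenstate of $h$ with the same eigenvalue. It is a Bloch wave with $F(y)=\sum_m\varphi(m)e^{im\cdot y}$.
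\end{proof}

Theorem~\ref{thm:2} also shows that the constant in Eq.~(\ref{eq:MR}) is sharp for every $\kappa$. Take any $\lambda\ne0$ off the unit circle and an eigenvalue $z$ provided by the theorem. By Lemma~\ref{lem:2} we may assume that $z$ differs from the values of $z(E)$ at the zeros of $a_\kappa$. Solve the polynomial equation $z(E)=z$ and set $Ve^{i\theta}=\lambda/a_\kappa(E)$. This yields decorated lattices with localized states arbitrarily close to the ring on the outside, and others with Bloch waves arbitrarily close on the inside.

\subsection{The cases $\kappa\ge2$}

For $\kappa=2$, Eq.~(\ref{eq:MR}) is the circle $|E|=1/V$. For $\kappa=3$ it is the Cassini oval $|E^2-1|=1/V$, which splits in two at $V=1$. These are the curves found for the Lieb lattice in Ref.~\cite{tao}, and they persist without separability. The shape of the localized states does change. On the triangular lattice, with $x_3=-x_1-x_2$,
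\begin{equation}
\rho(x)=\max(x_2-x_1,\;x_3-x_2,\;x_1-x_3),
\end{equation}
so the envelope $|a_\kappa V|^{-\rho(x)}$ has triangular contours. We finally show that both phases occur in a single Hamiltonian.

\begin{theorem}\label{thm:3}
Consider the triangular lattice with $b=0$ and $\kappa\ge2$.

(i) For all $V$, $\theta$ and $\phi$, each connected component of the region $|a_\kappa(E)V|<1$ contains a set of positive area of energies that carry Bloch eigenstates.

(ii) For large $V$, all $\theta$ and almost every $\phi$, the energies of the localized states outside the ring have a closure of positive area.
\end{theorem}

\begin{proof}
The function $S(k)=\sum_je^{ik_j}$ vanishes at $k^*=(0,2\pi/3,4\pi/3)$ and is a diffeomorphism near that point. If $\alpha$ has Diophantine exponent $\tau$, then $k^*$ is nonresonant with the same exponent, because $|1-y^3|\le3|1-y|$ for $|y|=1$.

Let $\mathcal D$ be the compact set of phases that obey Eq.~(\ref{eq:NR}) with exponent $\tau+2$ and a small fixed constant. The strips excluded at index $r$ meet the $\epsilon$-ball around $k^*$ only if $|r|\ge c'\epsilon^{-1/\tau}$. Their total width is $O(\epsilon^{1+1/\tau})$. Hence $\mathcal D$ has positive measure in every neighborhood of $k^*$.

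Consider $h[\xi,e^{ik}]$ with $k\in\mathcal D$ and $|\xi|\le1/2$, and its conserved operator $K_0$. This operator is analytic in $\xi$. By Lemma~\ref{lem:1}(a) and (b), it equals $|0\rangle\langle0|$ at $\xi=0$. It is also Lipschitz in $k\in\mathcal D$, in operator norm. To see this, change the factors in Eq.~(\ref{eq:prod}) from $k$ to $k'$ one at a time. Each resulting term consists of two products of the same type and one difference bounded by $|k-k'|$ times a power of $R$. The bound (c) therefore holds for the difference quotient.

For small $\xi$, uniformly on $\mathcal D$, $K_0$ thus has a simple isolated eigenvalue near $1$. Its eigenvector is a localized eigenstate of $h[\xi,e^{ik}]$, whose eigenvalue tends to $S(k)$ as $\xi\to0$. Conjugation by the plane wave of momentum $(2\pi/3,2\pi/3,2\pi/3)$ multiplies $\xi$ by a primitive cube root of unity in both operators. The eigenvalue therefore has the form
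\begin{equation}
S(k)+\xi^3G(\xi,k),
\end{equation}
with $G$ bounded, analytic in $\xi$ and Lipschitz in $k$.

(i) By duality, there is a Bloch eigenstate at $E$ whenever $\lambda=\lambda(E)$ is small and nonzero and
\begin{equation}\label{eq:in}
Ea_\kappa(E)=S(k)+\lambda^3G(\lambda,k).
\end{equation}
By the minimum modulus principle, each component contains a zero $E_*$ of $a_\kappa$. There the left side vanishes to order one or two, while $\lambda^3$ vanishes to order three. By Rouch\'e's theorem, Eq.~(\ref{eq:in}) has a solution in a small disk around $E_*$ for every $k\in\mathcal D$ near $k^*$. If the disk is small enough, subtracting the equations for two solutions gives $|k-k'|\le C|E-E'|$. A Lipschitz map thus sends the set of solutions onto a set of positive measure. The set of solutions therefore has positive area.

(ii) Put $y=E/(Ve^{i\theta})=z/\lambda$ and $\xi=1/\lambda(E)$. There is a localized state at $E$ whenever $\phi\in\mathcal D$, $\xi$ is small and
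\begin{equation}\label{eq:out}
y=S(\phi)+\xi^3G(\xi,\phi).
\end{equation}
Choose a compact set $\mathcal D'\subset\mathcal D$ of positive measure on which $S$ is bi-Lipschitz and $|S|\ge2s_0>0$. As $V\to\infty$, both $\xi$ and $d\xi/dy$ tend to zero uniformly on $|y|\ge s_0$. For large $V$, the contraction principle on the disk $|y-S(\phi)|\le s_0$ then gives a solution $E(\phi)$ that is bi-Lipschitz on $\mathcal D'$.

By translation, $E(\phi+2\pi\alpha x)$ is an eigenvalue at phase $\phi$ whenever $\phi+2\pi\alpha x\in\mathcal D'$. By ergodicity, for almost every $\phi$ the closure of these orbit points contains almost all of $\mathcal D'$. Its image has positive area.
\end{proof}

\section{Conclusion}\label{sec:5}

We have proved that $|a_\kappa(E)V|=1$ is an exact MR for a family of decorated lattices that includes nonseparable ones in every dimension $d\ge2$. The Lyapunov exponent outside the ring is exactly $\ln|a_\kappa(E)V|$, and the proof holds at all couplings. The conserved operators that give localization also give completeness on the undecorated lattice and coexistence of the two phases on the decorated triangular lattice.

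Three questions remain open. On the ring itself we have excluded only exponential localization. For $\kappa\ge2$ we have proved neither completeness nor that the spectrum reaches the ring at a given $V$ and $\theta$. Finally, our nonseparable lattices rely on one-way bonds, and we do not know whether a reciprocal nonseparable lattice admits similar conserved operators.

\end{document}
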